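\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\sce}{\mathrm{sce}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Orb}{\operatorname{Orb}^+}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cspan}{\operatorname{\overline{span}}}

\title[Simplicity of twisted topological graph algebras]{A short proof of the
simplicity theorem for twisted topological graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Li's simplicity theorem and
Cuntz--Krieger uniqueness theorem for twisted topological graph algebras, with no
restriction on the graph or the twist. The usual proof compresses an arbitrary
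element of the core while almost preserving its norm. We first replace an ideal
by the span of its gauge translates. The compression then has to detect only one
function on the vertex space, and the norm analysis of the core disappears.
Li's classification of gauge-invariant ideals and his extension of Vasselli's
theorem follow from the same lemmas.
\end{abstract}

\maketitle

\section{Introduction}

Let $E=(E^0,E^1,r,s)$ be a topological graph: $E^0\ne\emptyset$ and $E^1$ are
locally compact Hausdorff spaces, $r\colon E^1\to E^0$ is continuous, and
$s\colon E^1\to E^0$ is a local homeomorphism. Given a circle-valued $1$-cocycle
$\mathbf S$ relative to an open cover $\mathbf N$ of $E^1$, Li \cite{Li} defines a
correspondence $X$ over $A=C_0(E^0)$. Let $\cO=\cO(E,\mathbf N,\mathbf S)$ be its
Cuntz--Pimsner algebra. The trivial cocycle gives Katsura's algebra $\cO(E)$.
We prove the following theorems; the terms are recalled in Section~\ref{s:setup}.

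\begin{theorem}[{\cite[Theorem 8.1]{Li}}]\label{A}
The following are equivalent.
\begin{enumerate}
\item $\cO(E,\mathbf N,\mathbf S)$ is simple.
\item $E$ is minimal and topologically free.
\item $E$ is minimal and not generated by a cycle.
\item $E$ is minimal and free.
\item $\cO(E)$ is simple.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 6.2]{Li}}]\label{B}
If $E$ is topologically free, then every ideal $I$ of $\cO$ with $I\cap A=0$ is
zero. Equivalently, every injective covariant representation of $X$ induces a
faithful representation of $\cO$.
\end{theorem}

Section~\ref{s:rest} deduces the other two principal results of \cite{Li}. They
are not needed for Theorems \ref{A} and~\ref{B}.

\subsection*{Previous proofs}
The untwisted theorems are due to Katsura \cite[Theorem 5.12]{K1},
\cite[Theorem 8.12]{K3}, and Li adapts his method. Let $\Phi$ be the expectation
onto the core, that is, the fixed-point algebra of the gauge action. The method
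proves $\|\Phi(b)\|\le\|b+I\|$ by compressing $b$ into $A$ while almost preserving
the norm of $\Phi(b)$. To locate this norm, Li represents the finite stages of the
core on modules of paths with singular source, and then treats three cases with
five subcases. For Theorem~\ref{A} he also uses the classification of
gauge-invariant ideals (proved through an auxiliary graph), a cohomological result
from his thesis, and Katsura's simplicity theorem.

Several other routes are now known.
\begin{itemize}
\item Kumjian and Li \cite{KL} realise $\cO$ as a twisted groupoid algebra, so
groupoid results such as \cite{Arm} become available. This needs the topology of
the boundary path space, the twist, the isomorphism theorem and amenability.
\item Carlsen, Kwa\'sniewski and Ortega \cite{CKO} prove uniqueness and simplicity
theorems for a much larger class of correspondences, using a dual graph built from
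induced representations.
\item Ery\"uzl\"u Paulovicks and Tomforde \cite{ET} give a short abstract form of
Katsura's compression argument. Their uniqueness theorem needs an injective left
action, so it excludes graphs with sources. It also quotes a faithful description
of the finite stages of the core.
\item Mukohara and Suzuki \cite{MS} characterise simplicity through a crossed
product decomposition, for faithful, full, nondegenerate, countably generated
correspondences over $\sigma$-unital algebras.
\end{itemize}

\subsection*{What is new}
The theorems are known, and the contribution is the proof. Its main step, which to
my knowledge is new in this setting, replaces the inequality
$\|\Phi(b)\|\le\|b+I\|$ by the implication
\[
 I\cap A=0\quad\Longrightarrow\quad
 A\cap\cspan\bigcup_{z\in\mathbb T}\gamma_z(I)=0,
\]
where $\gamma$ is the gauge action. This is a statement about one function
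$f\in A$ at a time. It is proved with a sequence of compressions that depends only
on $f$, and not on the element being compressed. No norm in the core is computed,
and infinite receivers need no separate case. It remains to show that a
gauge-invariant ideal missing $A$ is zero, which is a short induction included
below. In addition, we trivialise the twist \emph{discontinuously} at the outset,
after which the cocycle does not appear in the proofs of Theorems \ref{A}
and~\ref{B}.

Several ingredients are borrowed, and all of them are proved here. Non-returning
paths and Lemma~\ref{l:path} come from \cite[Section 5]{K1}. Admissible pairs and
the untwisted Lemma~\ref{l:adm} come from \cite{K3}. Lemma~\ref{l:J}(c) is in
\cite{K1,Li}, and representations on paths are standard. Lemma~\ref{l:gauge}
adapts the approximate-unit argument of Kakariadis \cite{Kak}; see also
\cite{Fr,MS}. Localising an ideal that misses a subalgebra is familiar from
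crossed products \cite{AS}.

We quote no uniqueness, ideal-structure or simplicity theorem. Apart from the
definitions of $X$ and $\cO$, we use only textbook $C^*$-algebra theory, notably
the following facts. Ideals are closed and two-sided.
\begin{itemize}
\item[(S1)] If $B,D$ are $C^*$-subalgebras with $BD\subset D$, then $B+D$ is a
$C^*$-subalgebra.
\item[(S2)] If $I$ is an ideal of $\overline{\bigcup C_n}$, where the $C_n$ are
increasing $C^*$-subalgebras, then $I=\overline{\bigcup(I\cap C_n)}$.
\item[(S3)] Averaging over a continuous circle action is faithful on positive
elements.
\end{itemize}

\section{The setting}\label{s:setup}

\subsection*{Graphs}
Put $E^0_\sce=E^0\setminus\overline{r(E^1)}$, and let $E^0_\fin$ be the set of
vertices having a neighbourhood with compact $r$-preimage. The \emph{regular}
vertices form the open set $E^0_\rg=E^0_\fin\setminus\overline{E^0_\sce}$. The
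\emph{singular} vertices form its complement $E^0_\sg$. We record two facts.
\begin{itemize}
\item[(R1)] A function $f\in A$ vanishes on $E^0_\sg$ if and only if
$f\circ r\in C_0(E^1)$ and $f$ vanishes on $E^0_\sce$.
\item[(R2)] $E^0_\rg\subset r(E^1)$.
\end{itemize}
For (R1), all the sets $\{|f|\ge\varepsilon\}$ have compact preimage exactly when
$f$ vanishes off $E^0_\fin$. For (R2), a regular vertex has a neighbourhood $V$
with $r^{-1}(V)$ compact, and lies in the closure of the compact set
$r(r^{-1}(V))=V\cap r(E^1)$.

A \emph{path} is a vertex, or a finite or infinite sequence $e_1e_2\cdots$ of
edges with $s(e_i)=r(e_{i+1})$. Its range is $r(e_1)$, and the source of
$e_1\cdots e_m$ is $s(e_m)$. A vertex is its own range and source. A
\emph{boundary path} (a negative orbit in \cite{K3}) is a path that is infinite or
has singular source. We write $\Orb(v)$ for the set of ranges of finite paths with
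source $v$.

A \emph{cycle} is a path $\ell=e_1\cdots e_n$ with $n\ge1$ and $r(\ell)=s(\ell)$.
Its \emph{base points} are the $r(e_i)$, and it is \emph{simple} if these are
distinct. A shortest cycle with a given range is simple. An \emph{entrance} is an
edge $e$ such that $r(e)=r(e_i)$ and $e\ne e_i$ for some $i$. An entrance of a
simple cycle is not an edge of that cycle. Write $\ell^\infty=\ell\ell\cdots$, and
let $P(\ell)$ be the set of all paths $\mu\ell^\infty$ with $\mu$ finite.

For a closed set $F\subset E^0$ put $F^1=s^{-1}(F)$. If $r(F^1)\subset F$, then
$(F,F^1,r,s)$ is a topological graph, with its own sets $F_\rg$ and $F_\sg$. If
also $F\cap E^0_\rg\subset r(F^1)$, then $F$ is \emph{invariant}. An
\emph{admissible pair} $(F,Z)$ consists of a closed invariant set $F$ and a closed
set $Z$ with $F_\sg\subset Z\subset F\cap E^0_\sg$. Following \cite{K1,K3}, the
graph $E$ is
\begin{itemize}
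\item \emph{minimal} if $\emptyset$ and $E^0$ are the only closed invariant sets;
\item \emph{topologically free} if the base points of cycles without entrances
form a set with empty interior;
\item \emph{free} if it has no periodic vertex, where $v$ is \emph{periodic} if it
is isolated in $\Orb(v)$ and is the range of a simple cycle that has no entrance
with source in $\Orb(v)$;
\item \emph{generated by the cycle} $\ell$ if $E^0$ is discrete and every boundary
path lies in $P(\ell)$.
\end{itemize}

\subsection*{The twist}
Let $\mathbf N=\{N_\alpha\}$ and
$\mathbf S=\{s_{\alpha\beta}\in C(\overline{N_\alpha\cap N_\beta},\mathbb T)\}$.
Let $X_c$ be the space of families $x_\alpha\in C(\overline{N_\alpha})$ that
satisfy $x_\alpha=s_{\alpha\beta}x_\beta$ on overlaps and whose common modulus has
compact support in $E^1$. For each edge $e$ choose any index $\alpha(e)$ with
$e\in N_{\alpha(e)}$, and put $x(e)=x_{\alpha(e)}(e)$. This identifies $X_c$ with
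a space of possibly discontinuous functions on $E^1$. It is closed under
multiplication by $C_b(E^1)$, and $\bar xy\in C_c(E^1)$ for $x,y\in X_c$. Li's
correspondence $X$ is the completion of $X_c$ for the operations
\[
 \langle x,y\rangle(v)=\sum_{s(e)=v}\overline{x(e)}y(e),\qquad
 x\cdot f=(f\circ s)x,\qquad \phi(f)x=(f\circ r)x .
\]
Multiplication by $h\in C_b(E^1)$ extends to an adjointable operator $M_h$ with
$\|M_h\|\le\|h\|_\infty$, and $\phi(f)=M_{f\circ r}$.

Call $x\in X_c$ a \emph{peak at $e$} if $x(e)=1$, $|x|\le1$, and $s$ is injective
on the support of $x$. There are peaks at $e$ with arbitrarily small support: take
a bump function $g\in C_c(N_{\alpha(e)})$ at $e$ and put
$x_\beta=s_{\beta\alpha(e)}g$, extended by zero. A peak $x$ at $e$ has norm one,
and
\begin{equation}\label{peak}
 \langle x,y\rangle(s(e))=y(e),\qquad
 \langle x,\phi(f)x\rangle(s(e))=f(r(e))\qquad(y\in X_c,\ f\in A).
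\end{equation}
As usual, $\Theta_{x,y}=x\langle y,\cdot\,\rangle$, the closed span of these
operators is $\cK(X)$, and $J_X=\phi^{-1}(\cK(X))\cap(\ker\phi)^\perp$.

\begin{lemma}\label{l:J}
\textup{(a)} If $h\in C_0(E^1)$, then $M_h\in\cK(X)$.

\textup{(b)} For each $K\in\cK(X)$ there is $d_K\in C_0(E^1)$ such that
$\langle x,Kx\rangle(s(e))=d_K(e)$ whenever $x$ is a peak at $e$.

\textup{(c)} $J_X=C_0(E^0_\rg)$.
\end{lemma}

\begin{proof}
(a) For a peak $x$ and $g\in C_0(E^1)$ we have $M_{g|x|^2}=\Theta_{gx,x}$. By a
partition of unity, the functions $g|x|^2$ span a dense subspace of $C_0(E^1)$.

(b) For $K=\Theta_{y,z}$ with $y,z\in X_c$, \eqref{peak} gives $d_K=y\bar z$. Pass
to sums and uniform limits.

(c) By (a), (b) and \eqref{peak}, $\phi(f)$ is compact if and only if
$f\circ r\in C_0(E^1)$. Also $\ker\phi=C_0(E^0_\sce)$. Apply (R1).
\end{proof}

\subsection*{The algebra}
A representation of $X$ consists of a linear map $\psi$ on $X$ and a
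$*$-homomorphism $\pi$ on $A$ with $\psi(x)^*\psi(y)=\pi(\langle x,y\rangle)$ and
$\pi(f)\psi(x)=\psi(\phi(f)x)$. It gives a $*$-homomorphism $\psi^{(1)}$ on
$\cK(X)$ with $\psi^{(1)}(\Theta_{x,y})=\psi(x)\psi(y)^*$. It is \emph{covariant}
if $\psi^{(1)}\circ\phi=\pi$ on $J_X$. The algebra $\cO$ is generated by the
universal covariant representation \cite{K2}.

\begin{lemma}\label{l:rep}
Let $P$ be a set of boundary paths such that, whenever $e\mu$ is a path,
$e\mu\in P$ if and only if $\mu\in P$. Then
\[
 \pi(f)\delta_\mu=f(r(\mu))\delta_\mu,\qquad
 \psi(x)\delta_\mu=\sum_{s(e)=r(\mu)}x(e)\delta_{e\mu}\qquad(f\in A,\ x\in X_c)
\]
define a representation $\sigma_P$ of $\cO$ on $\ell^2(P)$.
\end{lemma}

\begin{proof}
Since $e\mu$ determines $e$ and $\mu$, the two relations hold on $X_c$. Hence
$\psi$ is contractive and extends to $X$. We have
$\psi(x)^*\delta_{e\mu}=\overline{x(e)}\delta_\mu$, and $\psi(x)^*\delta_v=0$ for
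vertices $v\in P$. Therefore
\[
 \psi^{(1)}(M_h)\delta_{e\mu}=h(e)\delta_{e\mu},\qquad\psi^{(1)}(M_h)\delta_v=0
\]
for $h=g|x|^2$ as in Lemma~\ref{l:J}(a), and so for all $h\in C_0(E^1)$. Taking
$h=f\circ r$ with $f\in C_0(E^0_\rg)$ gives covariance, because the vertices in
$P$ are singular.
\end{proof}

We use two kinds of sets $P$. The first is $P(\ell)$, whose set of ranges is
$\Orb(r(\ell))$. For the second, let $F$ be closed and invariant, and let
$Z\subset F\cap E^0_\sg$ satisfy $F\setminus Z\subset r(F^1)$. This holds for
$Z=F\cap E^0_\sg$, and by (R2) it holds for admissible pairs. Let $P(F,Z)$ consist
of the paths that have all their vertices in $F$ and are infinite or have source
in $Z$. A finite path in $F$ with source outside $Z$ can be prolonged in $F$, so
the set of ranges of $P(F,Z)$ is $F$.

Taking $F=E^0$, which is invariant by (R2), shows that $A$ embeds in $\cO$. We
therefore regard $A$ and $X$ as subsets of $\cO$, so that $x^*y=\langle x,y\rangle$
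and $fx=\phi(f)x$. Let $\kappa\colon\cK(X)\to\cO$ be the canonical map, and let
$B=\cspan XX^*$ be its image. The \emph{monomials}
\begin{equation}\label{mono}
 y_1\cdots y_p\,a\,z_q^*\cdots z_1^*\qquad(p,q\ge0,\ a\in A,\ y_i,z_j\in X)
\end{equation}
are closed under multiplication by elements of $A$, $X$ and $X^*$, and span a
dense subspace of $\cO$. The gauge action is given by $\gamma_z(a)=a$ and
$\gamma_z(x)=zx$. Its average $\Phi$ fixes the monomials with $p=q$ and kills the
others.

\section{Two lemmas on ideals}

For an ideal $I$ of $\cO$, the space $I+B$ is closed by (S1), and $AB\subset B$.
So we can define a pair $\rho(I)=(F_I,Z_I)$ of closed sets by
\[
 A\cap I=C_0(E^0\setminus F_I),\qquad A\cap(I+B)=C_0(E^0\setminus Z_I).
\]

\begin{lemma}\label{l:adm}
The pair $\rho(I)$ is admissible.
\end{lemma}

\begin{proof}
Write $(F,Z)=\rho(I)$, and suppose that $f\in A$ and $f-\kappa(K)\in I$. If $x$ is
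a peak at $e\in F^1$, then $x^*(f-\kappa(K))x$ lies in $A\cap I$, so it vanishes
at $s(e)$. Thus $f\circ r=d_K$ on $F^1$. The case $K=0$ shows that
$r(F^1)\subset F$. The general case shows that $f\circ r|_{F^1}\in C_0(F^1)$.

Let $g\in A$ vanish on $r(F^1)$. For $y\in X_c$ the function $(gy)^*(gy)$ vanishes
on $F$, so $gy\in I$. Hence $g\kappa(K)\in I$, and so $gf\in I$. It follows that
$f$ vanishes on $F\setminus\overline{r(F^1)}$. By (R1) for the graph $(F,F^1)$,
the function $f$ vanishes on $F_\sg$. Hence $F_\sg\subset Z$.

Clearly $Z\subset F$, and covariance gives $Z\subset E^0_\sg$. Consequently
$F\cap E^0_\rg\subset F_\rg$, and $F_\rg\subset r(F^1)$ by (R2). So $F$ is
invariant.
\end{proof}

\begin{lemma}\label{l:gauge}
Gauge-invariant ideals $I,I'$ with $\rho(I)=\rho(I')$ are equal. In particular, a
gauge-invariant ideal $I$ with $I\cap A=0$ is zero.
\end{lemma}

\begin{proof}
Put $C_0=A$ and $C_{n+1}=A+\cspan XC_nX^*$. By induction and (S1), these are
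increasing $C^*$-algebras with $X^*C_{n+1}X\subset C_n$. Their union is dense in
$\Phi(\cO)$. Let $(u_\lambda)$ be an approximate unit of $B$. Then
$x^*u_\lambda\to x^*$ for $x\in X$, since $xx^*\in B$.

We show by induction that $I\cap C_n\subset I'$. For $n=0$ this follows from
$F_I=F_{I'}$. Let $b=a+k\in I$, where $a\in A$ and $k\in\cspan XC_nX^*$. For
$x\in X$ we have $x^*b^*bx\in I\cap C_n\subset I'$, so $bx\in I'$. Hence
$bu_\lambda\in I'$. Next,
\[
 k=\lim ku_\lambda=\lim(bu_\lambda-au_\lambda)\in I+B,
\]
so $a=b-k$ lies in $A\cap(I+B)=A\cap(I'+B)$. Therefore
\[
 b-bu_\lambda=(a-au_\lambda)+(k-ku_\lambda)
\]
tends to $0$ modulo $I'$. Thus $b\in I'$, which completes the induction.

Now let $b\in I$ be arbitrary. Then $\Phi(b^*b)\in I\cap\Phi(\cO)\subset I'$ by
(S2). Applying (S3) in $\cO/I'$ gives $b\in I'$. By symmetry $I=I'$.

Finally, if $I\cap A=0$, then Lemma~\ref{l:adm} forces
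$\rho(I)=(E^0,E^0_\sg)=\rho(0)$.
\end{proof}

\section{The uniqueness theorem}

In this section $E$ is topologically free.

\begin{lemma}\label{l:path}
Let $U\subset E^0$ be nonempty and open, and let $N\ge1$. There is a path
$\mu=e_1\cdots e_m$, $m\ge0$, with range in $U$ such that either
\begin{itemize}
\item[(a)] $s(\mu)\in E^0_\sce$, or
\item[(b)] $m\ge N$ and $e_m\ne e_i$ for all $i<m$.
\end{itemize}
\end{lemma}

\begin{proof}
The sets $V_0=U$ and $V_{k+1}=s(r^{-1}(V_k))$ are open, and $V_k$ consists of the
sources of paths of length $k$ with range in $U$. If $V_N$ is empty, the last
nonempty $V_k$ misses $r(E^1)$. It then lies in $E^0_\sce$, which gives (a).

Otherwise some $w\in V_N$ is not a base point of a cycle without entrances. Take a
path of length $N$ with range in $U$ and source $w$. If it fails (b), then $w$ is
the range of a cycle, hence of a simple cycle $\ell$, and $\ell$ has an entrance
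$e$. Let $\alpha$ be a shortest path with range in $U$ whose source is a base
point of $\ell$. No edge of $\alpha$ has its range on $\ell$, so $e$ occurs in
neither $\alpha$ nor $\ell$. Choose a path $\beta$ along $\ell$, of length at least
$N$, with $r(\beta)=s(\alpha)$ and $s(\beta)=r(e)$. Then $\alpha\beta e$
satisfies~(b).
\end{proof}

\begin{lemma}\label{l:comp}
Let $f\in A$ with $\|f\|>1$. There are contractions $t_N\in\cO$, $N\ge1$, each an
eigenvector of the gauge action, such that $\|t_N^*ft_N\|\ge1$ and
\[
 \dist(t_N^*bt_N,A)\to0\qquad\text{for every }b\in\cO .
\]
\end{lemma}

\begin{proof}
Fix $N$, apply Lemma~\ref{l:path} to $U=\{|f|>1\}$, and choose peaks $x_i$ at the
edges $e_i$. We construct $t=t_N$ so that $t^*wt\in A$ for every monomial $w$ as in
\eqref{mono} with $p,q<N$. By density, this gives the required limit.

In case (a), take $g\in C_c(E^0_\sce)$ with $0\le g\le1$ and $g(s(\mu))=1$, and
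put $t=x_1\cdots x_mg$. Since $gX=0=X^*g$, we have $g\cO g\subset A$. So
$t^*wt\in A$.

In case (b), choose the peaks so that the support of $x_m$ is disjoint from the
other supports. Then $x_m^*Ax_i=0$ for $i<m$. Put $t=x_1\cdots x_m$. Repeated use
of $X^*X\subset A$ and $AX\subset X$ gives
\[
 t^*wt=x_m^*\cdots x_{p+1}^*\,c\,x_{q+1}\cdots x_m\qquad\text{for some }c\in A .
\]
Continue to contract this product from the middle. If $p=q$, the result lies in
$A$. If $p>q$, we reach a factor in $x_m^*Ax_{m-(p-q)}=0$. The case $p<q$ follows
by taking adjoints.

In both cases $\|t\|\le1$ and $\gamma_z(t)=z^mt$. By \eqref{peak}, the function
$t^*ft$ takes the value $f(r(\mu))$ at $s(\mu)$, so $\|t^*ft\|\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $I\cap A=0$, and let $\tilde I=\cspan\bigcup_z\gamma_z(I)$. This is a
gauge-invariant ideal containing $I$. By Lemma~\ref{l:gauge} it suffices to show
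that $\tilde I\cap A=0$.

Suppose that $f\in\tilde I\cap A$ and $\|f\|>1$. Take $t_N$ from
Lemma~\ref{l:comp}, and put
\[
 D=\{b\in\cO:\|t_N^*bt_N\|\to0\}.
\]
This is a closed subspace. It is gauge-invariant because
$t_N^*\gamma_z(b)t_N=\gamma_z(t_N^*bt_N)$.

The quotient map by $I$ is isometric on $A$, so $\|a\|\le\|a-c\|$ for $a\in A$ and
$c\in I$. Hence $\|c\|\le2\dist(c,A)$ for $c\in I$. Taking $c=t_N^*bt_N$ with
$b\in I$ shows that $I\subset D$. Thus $\tilde I\subset D$, which contradicts
$\|t_N^*ft_N\|\ge1$.
\end{proof}

\section{The simplicity theorem}

We need one observation.
\begin{itemize}
\item[$(*)$] If $E$ is not topologically free, there is a simple cycle $\ell$
without entrances whose range $v$ has an open neighbourhood $U$ with
$U\cap\Orb(v)$ finite.
\end{itemize}
Indeed, let $U$ be a nonempty open set of base points of cycles without entrances,
and let $v\in U$. A path whose range lies on a cycle without entrances stays on
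that cycle. So a shortest cycle $\ell$ with range $v$ has no entrance. For the same
reason, if $w\in U\cap\Orb(v)$, then $v$ lies on the cycle without entrances
through $w$, and then $w$ lies on $\ell$.

\begin{proof}[Proof of Theorem~\ref{A}]
(2)$\Rightarrow$(1). Let $I$ be an ideal. By Lemma~\ref{l:adm} and minimality,
$F_I$ is $\emptyset$ or $E^0$. In the first case $A\subset I$, so $I$ contains
every monomial and $I=\cO$. In the second case $I=0$ by Theorem~\ref{B}.

\smallskip
(1)$\Rightarrow$(4). Since $\cO$ is simple, $\sigma_P$ is faithful whenever $P$ is
nonempty. If $F$ is a nonempty closed invariant set, the representation on
$P(F,F\cap E^0_\sg)$ kills $C_0(E^0\setminus F)$. Hence $F=E^0$, and $E$ is
minimal.

Suppose that $v$ is periodic, with cycle $\ell=e_1\cdots e_n$, and let
$\sigma=\sigma_{P(\ell)}$. Every edge of a path in $P(\ell)$ has source in
$\Orb(v)$, so $\ell^\infty$ is the only path in $P(\ell)$ with range $v$. Choose
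$f\in A$ with $f(v)=1$ that vanishes on the rest of $\Orb(v)$. Then $\sigma(f)$ is
the projection onto $\mathbb C\delta_{\ell^\infty}$. Let $t=x_1\cdots x_n$, where
$x_i$ is a peak at $e_i$. Then $\sigma(t)$ fixes $\delta_{\ell^\infty}$, so $tf=f$
by faithfulness. Applying $\gamma_z$ with $z^n=-1$ gives $-tf=f$. So $f=0$, a
contradiction. Hence $E$ is free.

\smallskip
(4)$\Rightarrow$(2). The vertex $v$ in $(*)$ would be periodic.

\smallskip
(1)$\Leftrightarrow$(5). We have proved (1)$\Leftrightarrow$(2) for every cocycle,
including the trivial one, and (2) does not involve the cocycle.

\smallskip
It remains to compare the two graph conditions (2) and (3).

\smallskip
(2)$\Rightarrow$(3). Suppose that $E$ is generated by $\ell$. Every cycle $c$
satisfies $c^\infty\in P(\ell)$, so it has the same set of edges as $\ell$. Let $c$
be a simple cycle. Since $E^0$ is discrete and $E$ is topologically free, $c$ has
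an entrance $e$, which is not an edge of $c$. There is a boundary path with range
$s(e)$. It lies in $P(\ell)$, so it passes through $r(e)$. Thus $e$ is an edge of
some cycle, a contradiction.

\smallskip
(3)$\Rightarrow$(2). Suppose that $E$ is minimal but not topologically free, and
take $\ell=e_1\cdots e_n$, $v$ and $U$ from $(*)$. We show that $\ell$ generates
$E$. The closure of $\Orb(v)$ is $F_I$ for $I=\ker\sigma_{P(\ell)}$. So it is
invariant, and equals $E^0$. Hence $U$ is finite and $v$ is isolated. If $r(e_i)$
is isolated, then $\{e_i\}=r^{-1}(r(e_i))$ is open, so $s(e_i)$ is isolated. Thus
every base point of $\ell$ is isolated. Each receives exactly one edge, so each is
regular.

Let $H$ be the set of vertices $w$ such that every finite path with range $w$ has
isolated source, and every boundary path with range $w$ lies in $P(\ell)$. We have
just shown that $v\in H$. The set $H$ consists of isolated points, so it is open.
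Also, $r(e)\in H$ implies $s(e)\in H$.

Now let $w$ be regular with $s(r^{-1}(w))\subset H$. Edges with isolated source are
isolated, so $r^{-1}(w)$ is open. Take a compact neighbourhood $V\subset E^0_\rg$
of $w$. By (R2),
\[
 V\setminus\{w\}=r\bigl(r^{-1}(V)\setminus r^{-1}(w)\bigr).
\]
This set is compact, so $w$ is isolated. Every path with range $w$, other than $w$
itself, has the form $e\mu$ with $r(\mu)\in H$, and $w$ is not a boundary path.
Hence $w\in H$.

So $E^0\setminus H$ is a proper closed invariant set. By minimality $H=E^0$, which
says that $E$ is generated by $\ell$.
\end{proof}

\section{Li's other two theorems}\label{s:rest}

For an admissible pair $\rho=(F,Z)$, let $J_\rho$ be the set of elements
$b=f+\kappa(K)$ such that $f\in A$ vanishes on $Z$ and $\phi(f)+K$ induces the zero
operator on the restriction of $X$ to $F$. The second condition means that
$x^*b^*bx$ vanishes on $F$ for all $x\in X$. Let $I(\rho)$ be the ideal generated
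by $J_\rho$. It is gauge-invariant because $\gamma$ fixes its generators.

\begin{theorem}[{\cite[Theorem 7.11]{Li}}]
The map $\rho\mapsto I(\rho)$ is a bijection from the admissible pairs onto the
gauge-invariant ideals of $\cO$, with inverse $I\mapsto\rho(I)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{l:adm} and \ref{l:gauge}, it suffices to show that $I=I(\rho)$
satisfies $(F_I,Z_I)=(F,Z)$. Let $\sigma=\sigma_{P(F,Z)}$ and $b\in J_\rho$. For
$v\in Z$ we have $\sigma(B)\delta_v=0$, so $\sigma(b)\delta_v=0$. Every other basis
vector has the form $\delta_{e\mu}=\sigma(x)\delta_\mu$ with $x$ a peak at $e$, and
\[
 \|\sigma(bx)\delta_\mu\|^2=(x^*b^*bx)(r(\mu))=0 .
\]
So $I\subset\ker\sigma$. Hence functions in $A\cap I$ vanish on $F$, and functions
in $A\cap(I+B)$ vanish on $Z$.

Conversely, a function vanishing on $F$ lies in $J_\rho\subset I$. If $f$ vanishes
on $Z\supset F_\sg$, then $f\circ r|_{F^1}\in C_0(F^1)$ by (R1). Extend it to
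$h\in C_0(E^1)$. Then $f-\kappa(M_h)\in J_\rho$, so $f\in I+B$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.2]{Li}; due to Vasselli for compact $T$}]
Let $T$ be a locally compact Hausdorff space and
$E=(T,T,\mathrm{id},\mathrm{id})$. Let $p\colon\mathbf B\to T$ be the circle bundle
obtained from $\coprod_\alpha N_\alpha\times\mathbb T$ by identifying
$(t,z,\alpha)$ with $(t,zs_{\alpha\beta}(t),\beta)$. Then
$\cO\cong C_0(\mathbf B)$.
\end{theorem}

\begin{proof}
The formulas $\pi(f)=f\circ p$ and $\psi(x)(t,z,\alpha)=zx_\alpha(t)$ define a
representation of $X$ in $C_0(\mathbf B)$. It is covariant, because
$\Theta_{x,y}=\phi(x\bar y)$ and $\psi(x)\psi(y)^*=\pi(x\bar y)$, and the functions
$x\bar y$ span a dense subspace of $A$. The induced map $\cO\to C_0(\mathbf B)$ is
onto by the Stone--Weierstrass theorem. It is injective on $A$ and intertwines
$\gamma$ with rotation of the fibres. By Lemma~\ref{l:gauge} its kernel is zero.
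\end{proof}

\end{document}
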